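# Screening in Exchange-Coupled Quantum Dots from an Exact Magnetization Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the magnetization $m$ of any spin-rotation-invariant quantum dot coupled to one wide conduction channel obeys $h\,\partial m/\partial h\ge(1-4\pi T/h)\sin^2(2\pi m)/4\pi^2m$. The interactions on the dot are arbitrary. It follows that either the dot keeps a moment that is a positive multiple of 1/2, or its susceptibility is bounded at all temperatures. We apply this to an Anderson level with exchange $J_d$ to a local spin $S$. For every repulsion, gate voltage and tunneling rate, the residual moment is $S$ if $J_d\ge0$ and $S-\frac12$ if $J_d<0$. For $S=\frac12$ and $J_d\to0^-$, the zero-temperature susceptibility is at most $\exp(C/|J_d|)$.

---

A quantum dot with an odd number of electrons acts as a magnetic impurity, and its Kondo effect is seen directly in transport [1]. With an even number, the outcome depends on the exchange between the levels of the dot. Both an integer-spin Kondo effect and a singlet-triplet transition have been observed [2]. We ask here when such a dot retains a magnetic moment at zero temperature.

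A dot coupled to one conduction channel is described by $H=H_c+H_V+W$, where

$$
H_c=\sum_{|k|\le n,\,\sigma}k\delta\,a^\dagger_{k\sigma}a_{k\sigma},\qquad
H_V=V\sum_{k,\sigma}\left(a^\dagger_{k\sigma}d_\sigma+d^\dagger_\sigma a_{k\sigma}\right),\qquad
W=H_{\rm dot}-hM^z. \tag{1}
$$

Here $\delta$ is the level spacing of the band, $d_\sigma$ is the dot level into which electrons tunnel, and $\mathbf M$ is the total spin of the dot. The dot may contain any finite number of further levels and local spins. We require only that $H_{\rm dot}$ be Hermitian, even in the fermion operators, and commute with $\mathbf M$.

The simplest dot with internal exchange is that of Wan, Phillips and Li [3],

$$
H_{\rm dot}=\epsilon_d(n_{d\uparrow}+n_{d\downarrow})+Un_{d\uparrow}n_{d\downarrow}-J_d\,\mathbf S\cdot\mathbf S_d,\qquad \mathbf M=\mathbf S+\mathbf S_d. \tag{2}
$$

They took $S=\frac12$ and expanded in the tunneling, assuming that $|J_d|$ exceeds the Kondo coupling. With the $d$ level singly occupied, they found an underscreened spin-1 problem for $J_d>0$ and an inert singlet for $J_d<0$.

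Numerical renormalization group studies have since indicated that no threshold in $|J_d|$ is needed. A weakly and antiferromagnetically coupled spin is screened in a second stage, at a scale exponentially small in $1/|J_d|$ [4,5], and related dots have Kosterlitz-Thouless transitions between screened and underscreened phases [6]. These conclusions rest on numerics and on the assumed fixed points.

The exact results known to us do not cover such dots. The Bethe ansatz applies to special impurities [7]. The theorems of Mattis and of Kaul *et al.* fix the spin of a finite system [8], but do not decide whether a moment stays on the dot as $\delta\to0$. Rigorous low-energy results exist for the spin-boson model and for a hierarchical Kondo model [9].

We give a constraint that holds for all dots of the form (1). Define

$$
Z(h)=\frac{{\rm Tr}\,e^{-\beta H}}{{\rm Tr}\,e^{-\beta(H_c+H_V)}},\qquad F=-T\ln Z,\qquad m=-\frac{\partial F}{\partial h},\qquad \chi=\frac{\partial m}{\partial h}.
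$$

We take the wide-band limit, $n\to\infty$ and then $\delta\to0$, at fixed $\Gamma=\pi V^2/\delta>0$. At $T=0$, $m(0,h)$ denotes the right derivative, and $m_0=\lim_{h\downarrow0}m(0,h)$ is the residual moment. Our results are the following.

**(I)** *For every dot and all $T,h>0$,*

$$
h\,\frac{\partial m}{\partial h}\ \ge\ \left(1-\frac{4\pi T}{h}\right)\frac{\sin^2 2\pi m}{4\pi^2 m}. \tag{3}
$$

**(II)** *For every dot, $m_0$ is a multiple of $\frac12$. If $m_0=0$, then $m(0,h)/h$ has a finite positive limit $\chi_0$ as $h\downarrow0$, and $\sup_T\chi(T,0)<\infty$. If $m_0>0$, then $0<m(0,h)-m_0\le[m_0+o(1)]/\ln(1/h)$.*

**(III)** *For the dot (2), with any real $\epsilon_d$ and $U$ and any $S\ge\frac12$, we have $m_0=S$ if $J_d\ge0$ and $m_0=S-\frac12$ if $J_d<0$. For $S=\frac12$ and $J_d<0$,*

$$
\chi_0\le\frac{8}{3|J_d|}\exp\frac{3}{2\kappa|J_d|},\qquad \kappa=\frac{10^{-5}\,\Gamma^2}{\Lambda^3},\qquad \Lambda=\Gamma+16\,(|\epsilon_d|+|U|+|J_d|). \tag{4}
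$$

To our knowledge Eq. (3) has not appeared before, even as a conjecture. Its constant is optimal. A noninteracting level at the Fermi energy has $h\chi=\sin(2\pi m)/2\pi$ at $T=0$, which saturates (3) as $h\to0$. By (II), no spin-symmetric dot with one wide channel can show the fractional-power or $h\ln(1/h)$ magnetization of the multichannel problem [10].

A heuristic argument shows where Eq. (3) comes from. A transverse spin current of frequency $\omega$ is reflected from the dot with an amplitude $r(\omega)$ that is analytic and bounded by 1 in the upper half plane. Rotation invariance gives $r(h)=1$, and the Friedel sum rule suggests $r(0)=e^{-4\pi im}$. The slopes of the phase at these two points should be $4\pi m/h$ and $4\pi\chi$. By the Schwarz-Pick lemma their product is at least $|r(h)-r(0)|^2/h^2$, which is Eq. (3) at $T=0$. Unitarity of the reflected current is known to underlie the Shiba relation [11], and the resulting gap in the allowed moments recalls the Thouless effect in the inverse-square Ising chain [12]. The proof below assumes neither a Fermi liquid nor the Friedel rule.

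We first establish that the wide-band limit exists. The band enters through $\sum_kV^2/(i\omega-k\delta)=-i\gamma(\omega)$. The function $\gamma$ is odd. For $\omega>0$ it lies between 0 and $\Gamma\coth(\pi\omega/\delta)$ and tends to $\Gamma$.

Expand $Z$ in powers of $W$ at fixed $T$. By Wick's theorem each term involves traces over the rest of the dot and determinants of the free $d$ propagator, whose Fourier coefficients are $g(\omega)=1/(i\omega+i\gamma)$. Write $g=1/i\omega+g'$. Minors of the first part are expectation values for an isolated level and have modulus at most 1. Since $\sum_\omega|g'|$ is bounded, Gram's inequality bounds the $l\times l$ minors of the second part by $C^l$. The $l$th order of the series is therefore at most $C'^{\,l}/l!$, uniformly in the limit and locally uniformly in a complex field. Hence $Z$, its field derivatives, and the imaginary-time correlation functions of the dot all converge.

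The convergence of $F$ is also uniform in $T$. On odd operators use the scalar product $\langle\{A^\dagger,B\}\rangle$. Then $d_\sigma$ and the $a_{k\sigma}$ are orthonormal, and $L=[H,\,\cdot\,]$ is self-adjoint. For $\omega>0$ let $\eta=(i\omega+L)^{-1}d_\sigma$. Its component along $d_\sigma$ is the Green function $G$, its component along $a_{k\sigma}$ is $VG/(i\omega-k\delta)$, and $\|\eta\|^2=-{\rm Im}\,G/\omega$.

Bessel's inequality gives $\|\eta\|^2\ge|G|^2(1+\gamma/\omega)$, and hence $\|\eta\|^2\le1/[\omega(\omega+\gamma)]$. By the equation of motion, $(i\omega+i\gamma)G-1$ is the scalar product of $[d_\sigma,W]$ with $\eta$. Thus

$$
|G-g|\le3\|W\|\,\omega^{-1/2}(\omega+\gamma)^{-3/2}.
$$

Now couple the dot to two bands, with amplitudes scaled by $\sqrt{1-s}$ and $\sqrt s$, so that $\gamma=(1-s)\gamma_0+s\gamma_1$. The Hellmann-Feynman theorem gives $|\partial_sF|\le T\sum_{\omega,\sigma}|\gamma_1-\gamma_0|\,|G-g|$. Integrating over $s$,

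$$
|F_1-F_0|\le24\|W\|\;T\sum_{\omega>0}\omega^{-1/2}\left|(\omega+\gamma_0)^{-1/2}-(\omega+\gamma_1)^{-1/2}\right|. \tag{5}
$$

For $\delta\le\Gamma\le n\delta$ we have $\omega+\gamma\ge\Gamma/4$, and the summand is at most $C\min(\omega^{-1/2},\omega^{-2})$. As both bands approach the limit, it tends to zero uniformly on compact subsets of $(0,\infty)$. The right side of (5) thus vanishes uniformly in $T$. In particular, the limit $T\to0$ may be taken first, in the finite system.

To prove (I), we express the reflection amplitude at the frequency $i\nu$, with $\nu=2\pi T$, as a ratio of partition functions. Partition functions at imaginary field play a related role in integrable Kondo problems [13], but we use no integrability. Let $\mathbf S_c$ be the spin of the band, $\mathbf S_{\rm tot}=\mathbf M+\mathbf S_c$, and $P=\exp(2\pi iS^z_{\rm tot})$. Let $H_0$ be $H$ at $h=0$. For a complex field $\mathbf B$ and a real unit vector $\hat{\mathbf e}$, define

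$$
Y(\mathbf B,\hat{\mathbf e})=\frac{{\rm Tr}\,P\exp[-\beta(H_0-\mathbf B\cdot\mathbf M+i\nu\,\hat{\mathbf e}\cdot\mathbf S_c)]}{{\rm Tr}\,e^{-\beta(H_c+H_V)}}.
$$

This is invariant under a common rotation of $\mathbf B$ and $\hat{\mathbf e}$. Because $P^2=1$, we have exactly $Y(B\hat{\mathbf z},\pm\hat{\mathbf z})=Z(B\pm i\nu)$.

Expand $Y$ in $H_{\rm dot}-\mathbf B\cdot\mathbf M$. The zeroth-order factor is independent of $\hat{\mathbf e}$, and it converges because it is a multiple of $Z(i\nu)$ for a bare level. The factor $P$ makes the electrons periodic in imaginary time, so the free propagator has Fourier coefficients

$$
\left[\,il\nu+i\gamma(l\nu-\pi T\,\hat{\mathbf e}\cdot\boldsymbol\sigma)\right]^{-1},\qquad l\in\mathbb Z.
$$

Multiplying the propagator by $e^{-i\pi T(\tau-\tau')}$ changes the determinants only by phases and brings it to the form treated above. The series again converges uniformly.

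In the limit, the coefficients with $l\ne0$ do not depend on $\hat{\mathbf e}$, and the one with $l=0$ is $i\,\hat{\mathbf e}\cdot\boldsymbol\sigma/\Gamma$. All dependence on $\hat{\mathbf e}$ therefore enters each determinant through a perturbation of rank two. By the Cauchy-Binet formula, the determinant is affine in the entries of $\hat{\mathbf e}\cdot\boldsymbol\sigma$ and in $\det(\hat{\mathbf e}\cdot\boldsymbol\sigma)=-1$. So $Y$ is affine in $\hat{\mathbf e}$. Rotation invariance then gives, for $\hat{\mathbf e}=(\sin\theta,0,\cos\theta)$,

$$
Y(B\hat{\mathbf e},\hat{\mathbf z})=\cos^2\frac\theta2\;Z(B+i\nu)+\sin^2\frac\theta2\;Z(B-i\nu). \tag{6}
$$

Set $B=h-i\nu$ and expand the left side in $\theta$. The unperturbed generator is $H+i\nu S^z_{\rm tot}$, so the Boltzmann weight is $e^{-\beta H}$, and $M^\pm(\tau)$ acquires a factor $e^{\pm i\nu\tau}$. The coefficient of $\theta^2$ is $Z(h)\,\beta\,(B^2\chi_\perp-2Bm)/4$, where

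$$
\chi_\perp=\int_0^\beta e^{i\nu\tau}\langle M^+(\tau)M^-\rangle\,d\tau .
$$

Comparison with (6) yields the identity

$$
\phi\equiv\frac{Z(h-4\pi iT)}{Z(h)}=1+\beta(h-i\nu)\left[(h-i\nu)\chi_\perp-2m\right]. \tag{7}
$$

We next show that $\phi$ lies in a definite disc inside the unit circle. We may assume $m>0$. On even operators use the Duhamel product $(A,B)=\int_0^\beta\langle A^\dagger(\tau)B\rangle d\tau$ [14], with norm $\|\cdot\|_D$. For this product $L$ is self-adjoint, $(A,LB)=\langle[A^\dagger,B]\rangle$, and $\|A\|_D\le\sqrt\beta\,\|A\|$. Put $z=i\nu$ and

$$
I=(L-h)M^-=[H_V,M^-],\qquad \xi=(L-z)^{-1}I,\qquad u=(M^-,\xi),\qquad f=(I,\xi).
$$

Rotation invariance gives $LS^-_{\rm tot}=hM^-$. Hence $\|M^-\|_D^2=2m/h$ and $(M^-,I)=0$, from which $f=(z-h)u$. Since $\chi_\perp=(M^-,L(L-z)^{-1}M^-)$, we also have $(h-z)\chi_\perp-2m=-zu$. Therefore

$$
{\rm Im}\,f=\nu\|\xi\|_D^2,\qquad \phi=1+2\pi if, \tag{8}
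$$

where the second relation holds in the wide-band limit.

Introduce the spin currents $C_q=\sum_ka^\dagger_{k+q\downarrow}a_{k\uparrow}$, summed over those $k$ for which both levels exist. We hold $q\neq0$ and $\delta$ fixed, and $o(1)$ refers to $n\to\infty$. Since $[H_V,C_0]=-I$,

$$
LC_q=q\delta\,C_q-I+R_q. \tag{9}
$$

Here $R_q$ is a sum of $2|q|$ terms $\pm Vd^\dagger_\downarrow a_{k\uparrow}$ or $\pm Va^\dagger_{k\downarrow}d_\uparrow$ with $|k|>n-|q|$. Each such term $A$ satisfies $LA=\pm k\delta A+O(\sqrt n)$ in operator norm, and also $\|LA\|_D^2\le2\|A\|\,\|LA\|=O(n)$. It follows that $\|R_q\|_D=O(n^{-1/2})$.

Take the Duhamel product of (9) with $M^-$. Because $M^+$ commutes with $C_q$, we obtain $(M^-,C_q)=o(1)$, and therefore $(I,C_q)=o(1)$.

Next take the product with $C_q$. The commutator $[C_q^\dagger,C_q]$ equals $2S^z_c$, corrected by the occupation numbers of $2|q|$ edge levels. These tend to 0 at the top of the band and to 1 at the bottom, since the spectral function of $a_{k\sigma}$ has mean $k\delta$ and variance $V^2$. Thus

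$$
q\delta\,\|C_q\|_D^2=q+2\langle S_c^z\rangle+o(1)\,(1+\|C_q\|_D).
$$

Subtracting the same equation for $-q$ shows that the norms stay bounded. Positivity at $q=\pm1$ then gives $|2\langle S^z_c\rangle|\le1+o(1)$, so that $\delta\|C_q\|_D^2\le1+1/|q|+o(1)$.

Self-adjointness of $L$, with (9), gives $(C_q,C_{q'})=o(1)$ for $q\ne q'$. Finally, $\|\xi\|_D$ is bounded, and inserting (9) into $(C_q,I)=((L-\bar z)C_q,\xi)$ gives $(C_q,\xi)=f/(q\delta-z)+o(1)$.

We can now apply Bessel's inequality to $\xi$ and the asymptotically orthogonal family consisting of $M^-$ and the $C_q$ with $0<|q|\le q_{\max}$:

$$
\|\xi\|_D^2\ge\frac{h|u|^2}{2m}+|f|^2\sum_{0<|q|\le q_{\max}}\frac{\delta}{(1+1/|q|)(q^2\delta^2+\nu^2)}-o(1).
$$

Let $n\to\infty$, then $q_{\max}\to\infty$, then $\delta\to0$. The sum tends to $\pi/\nu$. By (8), $1-|\phi|^2=4\pi\,{\rm Im}f-4\pi^2|f|^2$, and we arrive at

$$
|1-\phi|^2\le\frac{m\,(h^2+\nu^2)}{Th}\,\left(1-|\phi|^2\right). \tag{10}
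$$

It remains to relate $\phi$ to $m$ and $\chi$. Stahl's theorem [15] states that for Hermitian matrices $A$ and $B$, ${\rm Tr}\,e^{A+tB}=\int e^{tX}d\mu(X)$, with $\mu$ a positive measure supported between the extreme eigenvalues of $B$. This representation survives the limit by weak compactness. Hence

$$
Z(h)=\int e^{\beta hX}\,d\mu(X),\qquad |X|\le\|M^z\|. \tag{11}
$$

Under the probability measure $e^{\beta hX}d\mu/Z(h)$, the variable $X$ has mean $m$ and variance $T\chi$, and $\phi$ is the mean of $e^{-4\pi iX}$. Taylor's theorem gives

$$
1-|\phi|^2\le16\pi^2T\chi,\qquad |\phi-e^{-4\pi im}|\le8\pi^2T\chi .
$$

Combine these with (10), and write $s=h\chi/m$ and $\varepsilon=\nu/h$. The result is

$$
\frac{|\sin2\pi m|}{2\pi m}\le\sqrt{s(1+\varepsilon^2)}+\varepsilon s.
$$

If $s\ge1$, Eq. (3) is immediate, because the left side is at most 1. If $s<1$, use $s\le\sqrt s$ and $(\sqrt{1+\varepsilon^2}+\varepsilon)^{-2}\ge1-2\varepsilon$. This proves (I).

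Equation (3) alone would allow plateaus at multiples of $\frac12$. Charge fluctuations rule them out. Fix a range of fields and choose $\Lambda\ge\max(\Gamma,8\|W\|)$ throughout it. We claim that in this range

$$
m(0,h_2)-m(0,h_1)\ge\kappa\,(h_2-h_1)\quad\text{for } h_2>h_1,\qquad\kappa=10^{-5}\,\Gamma^2/\Lambda^3. \tag{12}
$$

Expand $d_\uparrow=\sum_\alpha v_\alpha c_\alpha$ in eigenmodes of $H_c+H_V$, with energies $\epsilon_\alpha$ and real $v_\alpha$. Let $c_\pm$ be the parts of this sum with $\pm\epsilon_\alpha\in[\Lambda,2\Lambda]$. Each has weight $p=\sum v_\alpha^2$. In the limit the weights form a Lorentzian of half-width $\Gamma$, so $p\ge\Gamma/5\pi\Lambda$.

For a ground state $\Omega$ of energy $E$ we have $(H-E+\epsilon_\alpha)c_\alpha\Omega=v_\alpha[W,d_\uparrow]\Omega$. This gives $\|c_+\Omega\|\le2p\|W\|/\Lambda\le p/4$, and likewise $\|c_-^\dagger\Omega\|\le p/4$. The operator $A=c_+^\dagger c_-$ satisfies

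$$
[A,M^z]=\frac p2\left(c_+^\dagger d_\uparrow+c_-d^\dagger_\uparrow-p\right),\qquad\|LA\|_D^2\le2\|A\|\,\|LA\|\le\frac{17}{2}\Lambda p^2 .
$$

Bogoliubov's inequality $\chi\ge|\langle[A,M^z]\rangle|^2/\|LA\|_D^2$ now gives $\liminf_{T\to0}\chi\ge p^2/136\Lambda>\kappa$ in the finite system. By Fatou's lemma $E+\kappa h^2/2$ is concave, and (5) carries this to the limit. This proves (12).

We now integrate Eq. (3). The function

$$
\Psi(m)=\ln|\sin2\pi m|-2\pi m\cot2\pi m
$$

has derivative $4\pi^2m/\sin^22\pi m$. Suppose $h<h_1$ and both magnetizations lie strictly between the same two consecutive multiples of $\frac12$. Then

$$
\Psi(m(T,h_1))-\Psi(m(T,h))\ge\ln\frac{h_1}{h}-\frac{4\pi T}{h}. \tag{13}
$$

This passes to $T=0$, because $m(T,h)\to m(0,h)$ at points of continuity and $m(0,h)$ is right-continuous.

Set $T=0$ and let $h\to0$. If $m_0$ were not a multiple of $\frac12$, the left side of (13) would stay bounded, which is impossible. If $m_0>0$, then $x=m(0,h)-m_0$ is positive by (12), and $\Psi(m_0+x)=-m_0/x+O(|\ln x|)$ gives the logarithmic bound in (II). If $m_0=0$, then $\Psi(m)=\ln(2\pi m)-1+o(1)$, and $\Psi(m(0,h))-\ln h$ is nondecreasing in $h$. So $m/h$ has a finite limit, which is positive by (12).

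The last case can be made explicit. On $(0,\frac12)$ we have $\Psi(m)\ge\ln(2\pi m)-1$ and $\Psi(\frac12-x)\le\ln(2\pi x)-1+1/(2x)$. Thus, for any $T\ge0$, a single field $h_1$ at which $m(T,h_1)\le\frac12-x$, with $x>0$, implies

$$
m(T,h)\le\frac{h}{h_1}\,x\,\exp\left(\frac1{2x}+\frac{4\pi T}{h}\right),\qquad 0<h\le h_1. \tag{14}
$$

We turn to the dot (2). Since $m_0$ is quantized, it is enough to confine it to a half-open interval of length $\frac12$. We use the ordering of electrons in a chain [8,16] and the loop representation of spin exchange [17].

Tridiagonalize $H_c+H_V$ starting from $d$. This gives an open chain with negative hopping amplitudes whose first site is $d$. An $N$-electron state is an antisymmetric function $\psi(x_1,\dots,x_N)$ with values in $\mathbb C^{2S+1}\otimes(\mathbb C^2)^{\otimes N}$, and it is determined by its values for $x_1\le\dots\le x_N$. Let $\mathcal T_i$ exchange electron spins $i$ and $i+1$, and put $e_i=1-\mathcal T_i$, which is twice the singlet projector. The only constraints are that $\psi$ vanish when three positions coincide and lie in the range of $e_i$ when $x_i=x_{i+1}$.

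In $(H_0\psi)(x)$, moving an electron off a singly occupied site preserves the order and acts on the spins as the identity. The two terms that move an electron off a doubly occupied site in a given direction combine, by antisymmetry, into $e_i$. The exchange acts only when site 1 is singly occupied, and there it equals

$$
\tfrac12|J_d|\,(S-b_\pm),\qquad b_\pm=S\pm2\,\mathbf S\cdot\mathbf s_1 .
$$

The sign is that of $J_d$, with $+$ for $J_d=0$. All remaining terms are scalars depending on $x$. Expanding in the hopping and in $b_\pm$, we obtain

$$
{\rm Tr}_N\,e^{-\beta(H_0-hS^z_{\rm tot})}=\int d\rho(Q)\ {\rm tr}\left[Q\,e^{\beta hS^z_{\rm tot}}\right]. \tag{15}
$$

Here $Q$ is a word in the $e_i$ and $b_\pm$. The measure $\rho$ is positive and depends neither on $h$ nor on the sign of $J_d$.

To evaluate the trace, write $\mathbf S$ as the symmetrized sum of $2S$ spins $\frac12$. Then $b_+$ is a sum of transpositions $\mathcal T$, $b_-$ is a sum of operators $1-\mathcal T$, and the symmetrizer is an average of permutations. Rotate the even-numbered electron spins by $\pi$ about the $y$ axis, and in the case of $b_-$ rotate the constituents of $\mathbf S$ as well. Each $1-\mathcal T$ becomes $|\Phi\rangle\langle\Phi|$ with $\Phi=|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle$, which joins two spin lines by a cap and a cup. Each transposition is a crossing.

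The lines close into loops on the imaginary-time cylinder. They are consistently oriented if the rotated lines run backward in time and the others forward. A loop of winding number $w$ contributes $2\cosh(\beta hw/2)$, and the winding numbers add up to $\pm2S+(N\bmod2)$.

For $b_+$ take $N$ odd and set $j=S+\frac12$. For $b_-$ take $N$ even and set $j=S$. In both cases $\sum|w|\ge2j$, so (15) is at least $\cosh^{2j}(\beta h/2)$ times its value at $h=0$. Let $E_n(h,h')$ be the lowest energy of the chosen parity, with field $h$ on the dot and $h'$ on the band. Letting $\beta\to\infty$, we obtain

$$
E_n(2\delta,2\delta)\le E_n(0,0)-2\delta j. \tag{16}
$$

The band field $2\delta$ shifts each ladder of levels by exactly one spacing. Both systems in (16) therefore consist of the zero-field band with cutoff $n-1$ and four edge levels. In each case two of the edge levels lie at the bottom. Their energies add up to $-(2n+1)\delta$ on the left and to $-2n\delta$ on the right.

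The edge levels decouple as $n\to\infty$. An upper bound on $E_n$ follows by filling the bottom two and emptying the top two. For a lower bound use

$$
\tfrac12\epsilon\,a^\dagger a+V(a^\dagger d+d^\dagger a)\ge-2V^2/\epsilon\qquad(\epsilon>0)
$$

and its analogue for holes. Exciting an edge level then still costs at least $n\delta/2$. The accompanying change of parity in the rest of the system gains at most $2V$, because the unitary $a_{0\uparrow}+a_{0\uparrow}^\dagger$ reverses the parity and changes $H$ by at most $2V$ in norm. Thus (16) becomes

$$
E_{n-1}(2\delta,0)\le E_{n-1}(0,0)-2\delta\,(j-\tfrac12)+O(1/n).
$$

By concavity, $E_{n-1}(h,0)-E_{n-1}(0,0)\le-h\,[\,j-\frac12-O(1/n)]$ for every $h\ge2\delta$. Dropping the parity restriction changes each energy by at most $2V$, which vanishes with $\delta$. Using (5), we conclude that

$$
m_0\ge S\quad(J_d\ge0),\qquad m_0\ge S-\tfrac12\quad(J_d<0). \tag{17}
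$$

The ferromagnetic case is now settled. We have $m\le\|M^z\|=S+\frac12$, and $m(0,h)$ is strictly increasing by (12). So $S\le m_0<S+\frac12$, and quantization gives $m_0=S$.

In the antiferromagnetic case we need $m_0<S$. Write $K=|J_d|$, and let $F_+$ and $F_-$ be the free energies for $J_d=K$ and $J_d=-K$. We first show that

$$
F_-(T,0)\le F_+(T,0). \tag{18}
$$

Fix a word $Q$ in (15), with $h=0$, and treat $\mathbf S$ as a single line that forms the boundary of the cylinder. The electron lines form disjoint closed curves. Each letter $b_\pm$ is a short segment joining the boundary to one of them. Since nothing crosses, each curve meets its letters in their cyclic order in time, and the curves partition the letters in a noncrossing way.

Some curve therefore carries $l$ letters that are cyclically consecutive on the boundary. Tracing out its spin gives ${\rm tr}_{1/2}\,b_\pm^l$, which is a multiple of the identity by rotation invariance. We may remove this curve and repeat the step. Put $r=2S$. On total spin $S+\frac12$ and $S-\frac12$, the eigenvalues of $b_+$ are $r$ and $-1$, and those of $b_-$ are $0$ and $r+1$. Hence

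$$
{\rm tr}_{1/2}\,b_-^l=r(r+1)^{l-1}\ \ge\ \frac{(r+2)r^l+(-1)^l\,r}{r+1}={\rm tr}_{1/2}\,b_+^l\ \ge0 .
$$

The first inequality is an equality for $l=1$. For $l\ge2$ it follows from $(r+1)^l\ge r^l+2r^{l-1}+1$. Curves without letters contribute 2 for either sign. The comparison thus holds word by word, which proves (18).

Next we use the operator inequality

$$
S+S^zS_d^z/S-M^z=(S-S^z)(1-S_d^z/S)\ge0 .
$$

At the field $h=2KS$ it gives

$$
K\,\mathbf S\cdot\mathbf S_d-hM^z\ \ge\ -hS+K\left(S^xS_d^x+S^yS_d^y-S^zS_d^z\right).
$$

A rotation of $\mathbf S$ by $\pi$ about the $z$ axis turns the last term into the ferromagnetic exchange. Together with (18), this shows that $F_-(T,2KS)\ge F_-(T,0)-2KS^2$. Equivalently,

$$
\int_0^{2KS}\left[m(T,h)-S\right]dh\le0 . \tag{19}
$$

Since $m(0,h)$ is strictly increasing, $m_0<S$. With (17) and quantization, $m_0=S-\frac12$, however small $K$ may be.

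For $S=\frac12$, the value of $\Lambda$ in (4) makes (12) valid on $0\le h\le K$. Put $h_1=\kappa K^2/8$, which is less than $K/8$. In (19), use $m\ge0$ below $h_1$ and (12) above it. This gives

$$
m(0,h_1)\le\frac12+\frac{h_1}{2(K-h_1)}-\frac\kappa2(K-h_1)\le\frac12-\frac{\kappa K}{3}.
$$

Equation (14) with $x=\kappa K/3$ now yields (4), and (III) is proved.

We finally treat the zero-field susceptibility at finite temperature, for any dot with $m_0=0$. There is a field $h_1$ such that $m(T,h_1)\le\frac14$ for all sufficiently small $T$. The measure $\mu$ in (11) is even, because $Z(h)$ is. Using $X\sinh(\beta hX)\ge\beta hX^2$, we find

$$
m(T,h)\ge\frac{h\,\chi(T,0)}{\cosh(\beta h\|M^z\|)} .
$$

Set $h=4\pi T\le h_1$ and apply (14) with $x=\frac14$. The result is

$$
\chi(T,0)\le\frac{e^3\cosh(4\pi\|M^z\|)}{4h_1}.
$$

At higher temperatures $\chi\le\|M^z\|^2/T$. This completes the proof of (II).

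The bound (4) has the essential singularity found numerically for the second Kondo scale [4,5], but its constant is far from optimal, and we have no matching lower bound. Near a nonzero multiple of $\frac12$, Eq. (3) has the form of the one-loop scaling equation [18] with half the coefficient. The proofs also use the wide-band limit and the single channel in an essential way.

Within that setting, the distinction that Wan, Phillips and Li drew in perturbation theory holds at all couplings, with its boundary exactly at $J_d=0$. The gate voltage and the tunnel barriers can change the temperature at which the moment disappears, but whether it disappears depends only on the sign of the exchange.

---

[1] D. Goldhaber-Gordon *et al.*, Nature **391**, 156 (1998).

[2] S. Sasaki *et al.*, Nature **405**, 764 (2000); N. Roch *et al.*, Nature **453**, 633 (2008).

[3] Y. Wan, P. Phillips and Q. Li, "Suppression of the Kondo Effect in Quantum Dots by Even-Odd Asymmetry," arXiv preprint (August 1994).

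[4] M. Vojta, R. Bulla and W. Hofstetter, Phys. Rev. B **65**, 140405(R) (2002); P. S. Cornaglia and D. R. Grempel, Phys. Rev. B **71**, 075305 (2005).

[5] R. Peters and T. Pruschke, New J. Phys. **8**, 127 (2006); R. Žitko, arXiv:0911.2148.

[6] W. Hofstetter and H. Schoeller, Phys. Rev. Lett. **88**, 016803 (2002); D. E. Logan, C. J. Wright and M. R. Galpin, arXiv:0906.3169.

[7] N. Andrei, K. Furuya and J. H. Lowenstein, Rev. Mod. Phys. **55**, 331 (1983); A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983).

[8] D. C. Mattis, Phys. Rev. Lett. **19**, 1478 (1967); R. K. Kaul, D. Ullmo, G. Zaránd, S. Chandrasekharan and H. U. Baranger, Phys. Rev. B **80**, 035318 (2009).

[9] H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985); G. Benfatto, G. Gallavotti and I. Jauslin, J. Stat. Phys. **161**, 1203 (2015).

[10] P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980); I. Affleck, arXiv:cond-mat/9512099.

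[11] H. Shiba, Prog. Theor. Phys. **54**, 967 (1975); M. Goldstein, M. H. Devoret, M. Houzet and L. I. Glazman, Phys. Rev. Lett. **110**, 017002 (2013).

[12] D. J. Thouless, Phys. Rev. **187**, 732 (1969); M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman, J. Stat. Phys. **50**, 1 (1988).

[13] V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **177**, 381 (1996); P. Fendley, F. Lesage and H. Saleur, J. Stat. Phys. **85**, 211 (1996); D. Gaiotto, J. H. Lee and J. Wu, arXiv:2003.06694.

[14] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[15] H. R. Stahl, Acta Math. **211**, 255 (2013).

[16] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

[17] B. Tóth, Lett. Math. Phys. **28**, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[18] P. W. Anderson, J. Phys. C **3**, 2436 (1970).
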